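\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bw}{\mathrm{bw}}

\title{Backdoor Width: Constraint Satisfaction and Counting\\
Beyond Backdoor Size, Depth and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor of a constraint satisfaction instance is a set of
variables all of whose instantiations leave a tractable instance. Ganian,
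Ramanujan and Szeider showed that CSP and \#CSP are fixed-parameter
tractable in the size of a strong backdoor into a \emph{scattered class},
where different components may use different tractable languages. For a
single language, size was later replaced by two smaller and incomparable
parameters, backdoor treewidth and backdoor depth.

We prove fixed-parameter tractability for a parameter that generalizes all
of these. An instance has \emph{backdoor width} at most $k$ if, for every
set $W$ of variables, some $k$ variables have the following property:
however they are instantiated, each remaining component is tractable or
contains at most half of $W$. Satisfied constraints disappear, so the
components depend on the chosen values, and the instance need not have any
useful tree decomposition. Divide and conquer takes time $n^{O(k)}$. We give
a zero-error randomized algorithm that solves CSP and \#CSP in expected time
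$f(k)n^{O(1)}$. This settles in particular the case of backdoor depth into
scattered classes. The proof combines a linear program that lays out an
instance along its value-dependent cuts with a search in which every
subproblem has a name of $(1+o(1))\log n$ bits.
\end{abstract}

\section{Introduction}

The Constraint Satisfaction Problem (CSP) asks for an assignment of values
to variables that satisfies given constraints, and \#CSP asks for the number
of such assignments. Both have two classical sources of tractability. One is
a restricted constraint language; over finite domains the tractable
languages are now classified \cite{Bulatov13,Bulatov17,Zhuk}. The other is a
constraint graph of bounded treewidth.

Backdoors \cite{CEH,WGS} extend these islands of tractability to instances
near them. A set of variables is a \emph{strong backdoor} into a class if
each of its instantiations leaves an instance of that class. Ganian,
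Ramanujan and Szeider \cite{GRS15} introduced the \emph{scattered class}
$\CSP(\Gamma_1)\oplus\dots\oplus\CSP(\Gamma_d)$, in which each connected
component uses one of the languages $\Gamma_i$. They proved that CSP and
\#CSP are fixed-parameter tractable in the size of a strong backdoor into
it. In their result, instantiating a variable does two jobs: it simplifies
constraints, and it splits the instance.

Splitting can be repeated, so even a large backdoor can be useful. Two
theories of large backdoors have been developed. \emph{Backdoor treewidth}
\cite{GRS17} allows any number of splits, but along one decomposition that
ignores the values of the variables. \emph{Backdoor depth}
\cite{MSV,DOSsat,DOScsp} deletes satisfied constraints, so that different
values can lead to different decompositions, but it allows only a bounded
number of rounds. The two parameters are incomparable. For CSP both were
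treated for a single language, and depth into heterogeneous or scattered
classes was left open in \cite{DOScsp}.

We remove both restrictions and allow any number of value-dependent splits.
Call a component \emph{easy} if it uses only one of the languages
$\Gamma_i$. A set $B$ of variables \emph{balances} a set $W$ if, after any
instantiation of $B$ and the deletion of satisfied constraints, every
component containing more than half of $W$ is easy. The \emph{backdoor
width} of an instance is the least $k$ such that every $W$ is balanced by at
most $k$ variables.

\begin{theorem}\label{thm:main}
Let $\Gamma_1,\dots,\Gamma_d$ be finite semi-conservative languages over a
finite domain $\D$. If each of them is tractable (respectively,
\#-tractable), then a zero-error randomized algorithm solves CSP
(respectively, \#CSP) on every instance $\I$ over $\D$ in expected time
$f(k)\,|\I|^{O(1)}$. Here $k$ is the backdoor width of $\I$ and $f$ is
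computable.
\end{theorem}

Strong backdoors are the special case in which one set $B$ makes every
component easy. Backdoor width is also bounded whenever backdoor treewidth
or backdoor depth is, even when these are measured into a scattered class,
and whenever there is a small backdoor into bounded treewidth
(Proposition~\ref{prop:compare}). It can be constant while all these
parameters are unbounded. The theorem has content even without any tractable
language. It then extends the tractability of bounded treewidth to instances
whose separators work only once values are chosen, and cut differently for
different values.

This dependence on values is the main difficulty. Balancing the instance
recursively gives $\log n$ levels with $|\D|^k$ branches each, and hence
time $n^{O(k)}$. For treewidth one recovers a fixed exponent because all
branches use the same separators and their subproblems can be merged. Here
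different branches see different graphs, and there is no evident reason for
them to meet again. Our main technical result makes them meet. A
\emph{search graph}, defined in Section~\ref{sec:prelim}, records a
backtracking search with component caching that stops at easy components.

\begin{lemma}\label{lem:main}
Let $\Gamma_1,\dots,\Gamma_d$ be finite languages over $\D$ that are closed
under assignments. A zero-error randomized algorithm, given $\I$ and $k$,
runs in expected time $f(k)\,|\I|^{O(1)}$ and either outputs a search graph
for $\I$ or correctly reports that the backdoor width of $\I$ exceeds $k$.
\end{lemma}

The generality has a price. The algorithms of \cite{GRS15,GRS17,DOScsp} are
deterministic, whereas ours uses a random order of the variables, and we
make no attempt to keep $f$ small. The proof has three steps.
\begin{enumerate}
\item In Subsection~\ref{sub:cuts} we balance a set $W$ of bounded size.
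Standard separator techniques do not apply, since one variable can switch
off arbitrarily many constraints. We use a linear program to arrange the
instance along a line. Its optimality conditions show both that the line has
many small cuts and that every solution uses a variable from a locally
sparse set.
\item In Subsection~\ref{sub:pieces} we show that the components created by
few instantiations form a simple set system. Any family of them through a
common variable is covered by a few of its members, and their VC-dimension
is bounded.
\item In Subsection~\ref{sub:search} we branch on the variables in one
random order shared by all branches. Balancing sets are used only to
\emph{forget} instantiated variables. They are chosen so that each
subproblem is determined by one variable and $o(\log n)$ further bits.
\end{enumerate}

\paragraph{Related Work}
Gaspers and Szeider \cite{GS12} survey the parameterized complexity of
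backdoors. Heterogeneous base classes, in which the language may depend on
the instantiation, are due to Gaspers et al.~\cite{GMOSZ}. Backdoors into
bounded treewidth are studied in \cite{GS13,FLMRS} and recently in
\cite{DGGSW,BMSS}. Several of these papers, like \cite{MSV,DOSsat}, allow
clauses of unbounded length; Theorem~\ref{thm:main} covers their parameters
only for bounded clause length. For vertex deletion in graphs, where values
play no role, the analogous size, depth and treewidth parameters are related
in \cite{Agrawal}. Value-dependent structure is known in probabilistic
inference as context-specific independence \cite{BFGK}, and search with
component caching is analyzed in \cite{Darwiche,BDP}.

Several of our tools adapt earlier ideas. The layout in the first step plays
the role of the separator sequences of \cite{LR,GRS15}, and it is cut by
shifting \cite{Baker}. Lemma~\ref{lem:private} is a value-dependent relative
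of the anti-isolation lemma for graph cuts, see \cite{PW}. VC-dimension was
applied to graph separators by Kleinberg \cite{Kleinberg} and by Feige and
Mahdian \cite{FM}. Keeping a boundary small by splitting it goes back to
Robertson and Seymour \cite{RS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraint Satisfaction}

Fix a domain $\D$ with $q\ge2$ elements. A \emph{constraint} $c$ applies a
relation over $\D$, given by its table, to a tuple of variables, and
$\var(c)$ is the set of these variables. An \emph{instance} $\I$ is a finite
family of constraints on a set $V$ of $n$ variables. We write $\#\I$ for its
number of solutions. An \emph{assignment} is a map $\alpha$ from a set
$\dom(\alpha)\subseteq V$ to $\D$. Substituting its values into $c$ gives
the constraint $c|_\alpha$. We call $c$ \emph{dead} under $\alpha$ if every
extension of $\alpha$ to $V$ satisfies it, and \emph{live} otherwise. The
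instance $\I|_\alpha$ has the variables $V\setminus\dom(\alpha)$ and the
constraints $c|_\alpha$ for live $c$.

A \emph{language} $\Gamma$ is a set of relations, and $\CSP(\Gamma)$ is the
class of instances using only these relations. A finite language is
\emph{tractable} (\emph{\#-tractable}) if CSP (\#CSP) can be solved in
polynomial time on this class. It is \emph{semi-conservative} if it contains
all singleton unary relations, and \emph{closed under assignments} if fixing
and removing coordinates of its relations gives relations of the language.
Closing a finite semi-conservative language under assignments preserves both
kinds of tractability, because a fixed coordinate can be simulated by a new
variable with a singleton constraint. We therefore fix finite languages
$\Gamma_1,\dots,\Gamma_d$, $d\ge1$, that are closed under assignments; in
Theorem~\ref{thm:main}, backdoor width refers to these closures. Let $\rho$
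bound their arities. We treat $q$, $d$ and $\rho$ as constants.

\subsection{Parameterized Complexity and Combinatorial Tools}

A problem with parameter $k$ is \emph{fixed-parameter tractable} if inputs
of size $N$ can be solved in time $f(k)N^{O(1)}$ for a computable $f$. A
\emph{zero-error} algorithm always answers correctly; only its running time
is random. Logarithms are binary. We use the following standard facts.
\begin{itemize}
\item \emph{Sunflower lemma} \cite{ER}. Among more than $(M+1)!\,s^M$ sets
of size at most $M$ there are $s$ whose pairwise intersections all equal one
set, the \emph{core}. Their parts outside the core are the \emph{petals}.
\item \emph{Ramsey's theorem}. A complete graph on $c^{cs}$ vertices whose
edges have $c\ge2$ colors contains a monochromatic clique on $s$ vertices.
\item \emph{Approximation theorem} \cite{VC}. For every $\nu$ there is a
computable $w$ with the following property. If a set system has VC-dimension
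at most $\nu$, then each finite nonempty set $U$ has a nonempty subset $W$
of size at most $w$ such that $|C\cap W|/|W|$ and $|C\cap U|/|U|$ differ by
at most $1/4$ for every member $C$.
\item \emph{Chernoff bound}. A sum of independent indicators with mean at
most $\mu$ is at least $6\mu$ with probability at most $2^{-6\mu}$.
\end{itemize}

\subsection{Backdoors, Search Graphs and Backdoor Width}

Two variables of an instance are adjacent in its \emph{primal graph} if they
share a constraint. A \emph{component} is the vertex set of a connected
component of this graph. A \emph{piece} of $\I$ is a pair $(\alpha,C)$ where
$C$ is a component of $\I|_\alpha$. It is an \emph{$M$-piece} if
$|\dom(\alpha)|\le M$. When we speak of the elements or the size of a piece,
we mean those of $C$. The instance $\I[\alpha,C]$ has variable set $C$ and
consists of the constraints of $\I|_\alpha$ that meet $C$. The piece, or the
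component, is \emph{easy} if $\I[\alpha,C]\in\CSP(\Gamma_i)$ for some $i$,
and \emph{hard} otherwise. If $\alpha'$ extends $\alpha$, then each component
of $\I|_{\alpha'}$ lies in a component of $\I|_\alpha$, and it is easy if the
latter is.

For a piece $(\alpha,C)$ and a set $Z\subseteq C$ we have
\begin{equation}\label{eq:rec}
\#\I[\alpha,C]=\sum_{\gamma}\ \prod_{C'}\#\I[\alpha\cup\gamma,C'].
\end{equation}
Here $\gamma$ ranges over the assignments of $Z$ that satisfy those
constraints of $\I[\alpha,C]$ whose variables all lie in $Z$, and $C'$
ranges over the components of $\I|_{\alpha\cup\gamma}$ inside $C$.

A \emph{search graph} for $\I$ is an acyclic digraph whose nodes are labeled
by pieces, including all pieces $(\emptyset,C)$. Easy nodes are sinks. A
hard node $(\alpha,C)$ specifies a possibly empty set $Z\subseteq C$ and
lists all assignments $\gamma$ of $Z$. For each $\gamma$ and each component
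$C'\subseteq C$ of $\I|_{\alpha\cup\gamma}$, it has an arc to a node
$(\alpha',C')$ with $\I[\alpha',C']=\I[\alpha\cup\gamma,C']$.

\begin{definition}
A set $B\subseteq V$ \textbf{balances} $W\subseteq V$ if for every
$\beta:B\to\D$, each hard component of $\I|_\beta$ contains at most $|W|/2$
variables of $W$. The \textbf{backdoor width} $\bw(\I)$ is the least $k$
such that every $W\subseteq V$ is balanced by a set of size at most $k$.
\end{definition}

We compare this with the earlier parameters, all taken with respect to the
scattered class. A set $X$ is a \emph{strong backdoor} if all components of
$\I|_\beta$ are easy for all $\beta:X\to\D$. This includes the backdoors of
\cite{GRS15}, where dead constraints are kept. The \emph{torso} of $X$ is
the graph on $X$ that joins two variables if the primal graph has a path
between them with no inner vertex in $X$. The \emph{backdoor treewidth} is
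the least treewidth of the torso of a strong backdoor. The \emph{backdoor
depth} of an instance is the maximum over its components. An easy component
has depth $0$, and a hard one, with instance $\mathbf J$, has depth
$1+\min_x\max_a\mathrm{depth}(\mathbf J|_{x=a})$.

\begin{proposition}\label{prop:compare}
The backdoor width of $\I$ is at most
\begin{enumerate}
\item[(a)] $k$, if $\I$ has a strong backdoor of size $k$;
\item[(b)] $t+1$, if $\I$ has backdoor treewidth $t$;
\item[(c)] $q^k$, if $\I$ has backdoor depth $k$;
\item[(d)] $q^k(t+2)$, if there are $k$ variables each of whose assignments
leaves a primal graph of treewidth at most $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
A strong backdoor balances every set, which gives (a).

For (b), take a strong backdoor $X$ and a tree decomposition of its torso of
width $t$. For each component $K$ of the primal graph minus $X$, the
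neighborhood $N(K)$ is a clique of the torso and so lies in a bag. If some
$K$ contains more than half of $W$, then $N(K)$ balances $W$, because all
components inside $K$ are easy once $N(K)$ is assigned. Otherwise put weight
$|K\cap W|$ on a bag containing $N(K)$, for each $K$, and weight $1$ on a
bag containing $x$, for each $x\in W\cap X$. After deleting the bag at a
weighted centroid of the tree, every component of the primal graph contains
at most half of $W$.

Only one component can contain more than half of $W$, so the width of an
instance is at most the largest width of its components. Also
$\bw(\I)\le1+q\max_a\bw(\I|_{x=a})$: take $x$ together with a set balancing
$W\setminus\{x\}$ for each value $a$. Thus one branching step multiplies
$\bw+1$ by at most $q$. Induction gives (c), and it gives (d) by applying
(b) to the backdoor consisting of all remaining variables.
\end{proof}

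None of these implications can be reversed. Let $q=3$ and suppose that no
$\Gamma_i$ contains the relation $\neq$. Take an $m\times m$ grid of
variables and one more variable $x$. Impose $x=0\Rightarrow u\ne v$ on each
horizontal edge $uv$, and $x\neq0\Rightarrow u\ne v$ on each vertical edge.
Assigning $x$ leaves the rows or the columns. Hence any $W$ is balanced by
$x$, a median of $W$ in its heaviest row, and a median of $W$ in its
heaviest column. The depth is $\Omega(\log m)$. Every strong backdoor
contains a vertex cover of the grid, so the backdoor treewidth is
$\Omega(m)$. Joining $m$ disjoint copies into a chain by single binary
constraints keeps the width at most $5$ and makes the parameter in (d)
unbounded as well.

\section{Solving Instances of Bounded Backdoor Width}

This section proves Lemma~\ref{lem:main}. We first derive the theorem from
it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
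Run the algorithm of Lemma~\ref{lem:main} with $k=1,2,\dots$ until it
returns a search graph. This happens at the latest when $k\ge\bw(\I)$. For
\#CSP, count the solutions at each easy node in polynomial time, and
evaluate the hard nodes by \eqref{eq:rec} in reverse topological order. The
answer is the product over the pieces $(\emptyset,C)$, or $0$ if $\I$ has a
false constraint without variables. All values are at most $q^n$. For CSP,
use disjunction and conjunction in place of sum and product.
\end{proof}

From now on $k\ge1$ is given, and we put $r=2k+\rho$. We delete the
constraints that are dead under the empty assignment. By the next
observation we may assume that every constraint has at most $r$ variables.

\begin{observation}
If a live constraint $c$ has more than $r$ variables, then $\bw(\I)>k$.
\end{observation}

\begin{proof}
Let $W=\var(c)$ and $|B|\le k$. Assign $B$ according to an assignment
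violating $c$. Then $c$ stays live and retains more than
$\max(|W|/2,\rho)$ variables. So its component is hard and contains more
than half of $W$.
\end{proof}

\paragraph{Organization of the rest of the section.}
Subsections~\ref{sub:cuts} and~\ref{sub:pieces} are independent of each
other. The search in Subsection~\ref{sub:search} uses only their final
statements, Lemmas~\ref{lem:balance} and~\ref{lem:sample}.

\subsection{Balancing a small set}\label{sub:cuts}

Put $g(0)=0$ and $g(k)=k\,(1+q\,g(k-1))$. We will find balancing sets of
size $g(k)$. It matters later that this size does not depend on $|W|$. For
the induction we pass to a more general problem.

A \emph{network} $H$ is a hypergraph whose edges have at most $r$ vertices
and whose vertices are divided into \emph{switches} and \emph{anchors}.
Parallel edges are allowed, and $|H|$ is the number of edges. Only switches
can be assigned values from $\D$. Each edge has a table that states, for
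every partial assignment of its own switches, whether the edge is dead or
live, and which \emph{colors} from $\{1,\dots,d\}$ it has if it is live.
Extending an assignment never revives an edge and never adds a color. The
network $H|_{x=a}$ is obtained by removing $x$ and restricting the tables.
We discard edges that are empty or dead under the empty assignment, and
switches that lie in no edge.

Let $T$ be a list of anchors, called \emph{terminals}. Under an assignment
$\alpha$, each live edge connects its unassigned vertices. The set
$F(\alpha)$ of \emph{facts} consists of
\begin{itemize}
\item the pairs $(s,t)$ of terminals that lie in the same component, and
\item the pairs $(s,i)$ such that the component of the terminal $s$ meets a
live edge of color $i$.
\end{itemize}
Extending $\alpha$ can only remove facts. The \emph{profile} of a set $B$ of
switches is $\{F(\beta):\beta\in\D^B\}$. A set $B'$ \emph{dominates} $B$ if
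each member of the profile of $B'$ is contained in a member of the profile
of $B$.

Facts can be glued. Suppose that the edges are partitioned into subnetworks
that share only vertices which are terminals of both. A path can change
subnetworks only at such a vertex. Hence the facts of the whole network
arise from those of the parts by taking the transitive closure and passing
colors between connected terminals. This operation is monotone.

\begin{lemma}\label{lem:dominate}
Given $H$, $T$ and $k$, one can deterministically compute a family
$\cF(H,T,k)$ of sets of at most $g(k)$ switches such that every set of at
most $k$ switches is dominated by a member. For a computable function $f$,
the family has at most $f(k,r,|T|)$ members and the running time is
$f(k,r,|T|)\,|H|^{O(1)}$.
\end{lemma}

\begin{proof}
We use induction on $k$, with $r$ fixed. In this proof, ``bounded'' means
bounded by a computable function of $k$, $r$ and $|T|$. The family always
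contains $\emptyset$. This handles $k=0$, and also every set none of whose
assignments loses a fact of $F(\emptyset)$.

Fix a fact $\varphi\in F(\emptyset)$, of the form $(s,t)$ with $s\ne t$ or
of the form $(s,i)$. We construct sets that dominate every $B$ with
$|B|\le k$ for which some assignment loses $\varphi$. The union over all
$\varphi$ is then the required family.

\medskip\noindent\emph{The layout.}
Let $Y$ be the set of edges that contain $t$, or that have color $i$ under
the empty assignment, respectively. A \emph{route} is a sequence of edges in
which the first contains $s$, consecutive edges intersect, and the last is
in $Y$. A route exists because $\varphi\in F(\emptyset)$. The set $B$ meets
an edge of every route, since otherwise that route would preserve $\varphi$
under all assignments of $B$.

Consider the following linear program. It has a weight $\omega_v\in[0,1]$
for each switch, with $\omega_v=0$ for anchors, a number $\Delta$, and a
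position $\delta_v\in[0,\Delta]$ for each vertex. Write
$\omega(S)=\sum_{v\in S}\omega_v$.
\[
\begin{array}{lll}
\text{maximize}&\Delta-\frac1{2k}\sum_v\omega_v\\[3pt]
\text{subject to}&\delta_s=0,\\
&|\delta_u-\delta_v|\le\omega(e)&\text{for all edges $e$ and $u,v\in e$},\\
&\Delta-\delta_v\le\omega(e)&\text{for all $e\in Y$ and $v\in e$}.
\end{array}
\]
Regard $\omega(e)$ as the length of $e$. For fixed $\omega$, the largest
feasible $\Delta$ is the length of a shortest route. Indeed, summing the
inequalities along a route gives the upper bound, and distances from $s$
truncated at that length attain it. So the program has an optimal solution,
which we compute in polynomial time. It satisfies $\Delta\le r|H|$, and the
positions within one edge differ by at most $r$. Call a switch \emph{full}
if its weight is $1$.

\begin{claim}\label{cl:full}
The set $B$ contains a full switch.
\end{claim}

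Otherwise we can add some $\varepsilon>0$ to all weights in $B$. Every route
becomes at least $\varepsilon$ longer, while the penalty grows by at most
$\varepsilon/2$. This contradicts optimality.

\begin{claim}\label{cl:light}
The vertices with positions in an interval $[a,b]$ have total weight at most
$2k(b-a+2r)$.
\end{claim}

Set their weights to zero. Replace each position $z$, and also $z=\Delta$,
by the length of $[0,z]\setminus[a-r,b+r]$. This increases no difference. If
an edge contains a vertex whose weight was reset, then all its positions lay
in $[a-r,b+r]$, as did $\Delta$ if the edge is in $Y$. These numbers have
now become equal. So the new solution is feasible, and $\Delta$ has dropped
by at most $b-a+2r$. By optimality the penalty has dropped by at most that
amount, which proves the claim.

\medskip\noindent\emph{Cutting the layout.}
For an \emph{offset} $o\in\{0,\dots,k\}$ and an integer $j$, put
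$\theta_j=(j(k+1)+o)(4r+4)$. \emph{Zone $j$} consists of the vertices with
positions in $[\theta_j-r-1,\theta_j+r+1]$, and \emph{gap $j$} of the
vertices strictly between zones $j$ and $j+1$. Zones of different offsets
are disjoint, so $B$ avoids all zones for some offset. We carry out the rest
of the construction for every offset and analyze it for this one.

Turn all switches in zones into anchors. Call an edge \emph{inner} if it
lies within one zone. Inner edges are now permanently live. Identify any two
vertices joined by a path of inner edges, and keep the inner edges as
singletons with their colors. This does not change the facts of any
assignment that avoids the zones.

Zones and gaps are wider than $r$. Hence every edge that is not inner meets
exactly one gap, and its other vertices lie in the adjacent zones. Let $H_j$
consist of the edges meeting gap $j$. A contracted vertex of zone $j$ is a
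\emph{gate} if it occurs in both $H_{j-1}$ and $H_j$. Add each inner edge of
zone $j$ to $H_{j-1}$ if its vertex occurs there, and to $H_j$ otherwise.
The parts $H_j$ now partition the edges, and edges in different parts share
only gates.

Each zone has few gates. Before contraction, the edges meeting gap $j-1$
have all their positions below $\theta_j-1$, and those meeting gap $j$ have
all their positions above $\theta_j+1$. A gate of zone $j$ therefore comes
from a class containing two vertices whose positions differ by more than
$2$. Join them by a path with as few inner edges as possible. This path has
length greater than $2$, and each vertex lies in at most two of its edges.
So the class has weight greater than $1$. By Claim~\ref{cl:light}, zone $j$
has at most $2k(4r+2)$ gates. The same claim bounds the number of full
switches in each $H_j$.

\medskip\noindent\emph{Solving the parts.}
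Give $H_j$ the terminal list $T_j$ consisting of $T$ and the gates of zones
$j$ and $j+1$; some terminals may be isolated. Let $\cB_j$ contain the
members of $\cF(H_j,T_j,k-1)$ and all sets
\[
\{x\}\cup\bigcup_{a\in\D}B_a,\qquad
x\text{ a full switch of }H_j,\quad B_a\in\cF(H_j|_{x=a},T_j,k-1).
\]
This family has bounded size, and its members have at most $1+q\,g(k-1)$
elements.

Let $B_j$ be the part of $B$ in $H_j$. Some member of $\cB_j$ dominates
$B_j$ in $H_j$. If $B_j\ne B$, this holds by induction. If $B_j=B$, take a
full switch $x\in B$ from Claim~\ref{cl:full}, and let each $B_a$ dominate
$B\setminus\{x\}$ in $H_j|_{x=a}$. An assignment of the resulting set gives
$x$ some value $a$ and assigns all of $B_a$. Its facts are therefore
contained in those of some assignment of $B$.

\medskip\noindent\emph{Combining the parts.}
A \emph{selection} picks at most $k$ indices $j$ and one member of $\cB_j$
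for each. We identify it with the union of these members, which has size at
most $g(k)$. The parts have no switches in common, so they can be assigned
independently. By monotonicity of gluing, picking a set that dominates $B_j$
for each nonempty $B_j$ gives a selection that dominates $B$.

It remains to find one selection for every profile that a selection attains.
Sweep through the parts in increasing order of $j$. For the union of the
parts up to $H_j$, with terminals $T$ and the gates of zone $j+1$, store one
selection for each attainable pair of a profile and a number of picked
indices. By gluing, the next such pair is determined by the present one and
by what is picked from $\cB_{j+1}$, if anything. Extending the stored
selections in all possible ways and discarding duplicates thus maintains the
invariant. The number of pairs is bounded, and each profile is computed by
trying at most $q^{g(k)}$ assignments. We output the selections stored at
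the end. One of them dominates $B$.

Outside the recursive calls, the work is a bounded multiple of $|H|^c$ for
an absolute constant $c\ge1$. For each fact and offset we make boundedly
many calls with parameter $k-1$ on each nonempty part, each with boundedly
many terminals. Since $\sum_j|H_j|^c\le|H|^c$, the exponent does not grow
with $k$.
\end{proof}

\begin{lemma}\label{lem:balance}
Given $\I$, $k$ and $W\subseteq V$, a deterministic algorithm running in
time $f(k,|W|)\,|\I|^{O(1)}$, for a computable $f$, either finds a set
$B(W)$ of size at most $g(k)$ that balances $W$, or correctly reports
$\bw(\I)>k$.
\end{lemma}

\begin{proof}
View the variables as switches and the constraints as edges. A live
constraint $c$ has color $i$ under $\alpha$ if the relation of $c|_\alpha$
is not in $\Gamma_i$. This defines a network, since the languages are closed
under assignments. A component is hard exactly if it meets all $d$ colors.
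For each $x\in W$, add a terminal $t_x$ and an edge $\{t_x,x\}$ that is
always live and has no colors.

An assignment leaves a hard component with more than half of $W$ exactly if
some terminal has all $d$ colors and is connected to more than $|W|/2$
terminals, counting itself. This condition is monotone in the facts. Hence a
set that dominates a balancing set is itself balancing. We test each member
of the family from Lemma~\ref{lem:dominate}, and report $\bw(\I)>k$ if none
balances $W$.
\end{proof}

\subsection{The set system of pieces}\label{sub:pieces}

There can be $n^{\Omega(M)}$ different $M$-pieces through one variable. We
show that only a few of them can each contribute something new.

\begin{lemma}\label{lem:private}
For $M\ge2$ there is a computable number $h(M)=2^{O(rM^4)}$ with the
following property. Suppose that the $M$-pieces
$(\alpha_1,C_1),\dots,(\alpha_t,C_t)$ have a common variable $v$, and that
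each $C_i$ contains a variable $z_i$ lying in no other $C_j$. Then
$t\le h(M)$.
\end{lemma}

\begin{proof}
Put $R=M^{2M^2(r+2)}$ and $h(M)=q^M(M+1)!\,(q^MR)^M$, and suppose that
$t>h(M)$. The assignments $\alpha_i$ are distinct, and at most $q^M$ of them
have the same domain. So $q^MR$ of the domains form a sunflower. Keep $R$ of
the corresponding pieces whose assignments have the same restriction
$\kappa$ to the core. Let $Q_i$ be the petal of $\alpha_i$.

Choose a path $P_i$ of constraints from $v$ to $z_i$ in $\I|_{\alpha_i}$.
Its constraints are live under $\kappa$, because they are live under its
extension $\alpha_i$. Thus any segment of $P_i$ whose constraints avoid a
petal $Q_j$ is also a path in $\I|_{\alpha_j}$.

For $j\ne i$ we have $z_i\notin C_j$, so some constraint of $P_i$ meets
$Q_j$. Let $p_{ij}$ be the position on $P_i$ of the last such constraint,
and let $y_{ij}\in Q_j$ be one of its variables. Then $y_{ij}\in C_i$, since
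this constraint is live under $\alpha_i$ and $y_{ij}$ is not assigned by
$\alpha_i$. For distinct $i,j,l$ we claim that
\begin{equation}\label{eq:order}
y_{ij}=y_{lj}\quad\Longrightarrow\quad p_{ij}\le p_{il}.
\end{equation}
Indeed, if $p_{ij}>p_{il}$, then the final segment of $P_i$ starting at
position $p_{ij}$ avoids $Q_l$. In $\I|_{\alpha_l}$ it connects
$y_{ij}=y_{lj}\in C_l$ to $z_i$, contrary to $z_i\notin C_l$.

Number the elements of each petal. Color each pair $i<j$ by the number of
$y_{ij}$ in $Q_j$ and the number of $y_{ji}$ in $Q_i$. Ramsey's theorem
gives $r+2$ indices all of whose pairs have the same color. Let $i<j$ be the
last two, and let $l$ be any of the other $r$. Then $y_{ij}=y_{lj}$ and
$y_{il}=y_{jl}$. Applying \eqref{eq:order} to both equalities gives
$p_{il}=p_{ij}$. So one constraint of $P_i$ meets $r+1$ disjoint petals,
although it has at most $r$ variables.
\end{proof}

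\begin{lemma}\label{lem:sample}
\begin{enumerate}
\item[(a)] For $M\ge2$, the union of any family of $M$-pieces with a common
variable is the union of at most $h(M)$ of them.
\item[(b)] There is a computable $w=w(k)$ such that every nonempty
$U\subseteq V$ has a nonempty subset $W$ of size at most $w$ with the
following property. Every $g(k)$-piece that contains more than $3/4$ of $U$
contains more than half of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:private} to a minimal subfamily with the same
union. For (b), put $h=h(g(k)+1)$. Suppose that the $g(k)$-pieces shatter a
set $S$ of size $h+2$, and fix $v\in S$. Pieces with the traces $\{v,z\}$,
for $z\in S\setminus\{v\}$, contradict Lemma~\ref{lem:private}. So the
VC-dimension is at most $h+1$, and the approximation theorem applies.
\end{proof}

\subsection{Constructing the search graph}\label{sub:search}

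Write $g=g(k)$ and $w=w(k)$, and put
\[
\lambda=\lceil\log n\rceil,\qquad L=\lceil\lambda^{1/10}\rceil,\qquad
M=122L,\qquad \tau=4M\lambda .
\]
We may assume that $n$ exceeds any required computable function of $k$.
Otherwise we obtain a search graph within the time bound by taking $Z=C$ at
each hard piece $(\emptyset,C)$. In particular, we assume that
$L\ge 8g\lambda^{1/20}>8g$.

The search alternates between two kinds of steps. A pivot step assigns the
next variable in a fixed order. When too many assigned variables have
accumulated, a cleaning step assigns $g$ more in order to forget many old
ones. The new variables are determined by only $w$ of the old ones, and this
is what keeps the names of subproblems short.

\subsubsection{The algorithm}

Choose a uniformly random order of $V$, and fix a default value in $\D$. A
\emph{state} is a piece $(\alpha,C)$ together with a \emph{level} in
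$\{0,1,2,\dots\}$ for each variable of $\dom(\alpha)$. The initial states
are the pieces $(\emptyset,C)$. Easy states are not expanded, and their
levels are ignored. Each distinct hard state is expanded once, as follows.

\paragraph{Pivot step.}
Suppose that every level has fewer than $L$ variables. Let $x$ be the first
variable of $C$, called its \emph{pivot}, and put $Z=\{x\}$. The successors
are the pieces $(\alpha\cup\gamma,C')$ with $\gamma:Z\to\D$ and
$C'\subseteq C$. The variable $x$ gets level $0$, and the other variables
keep their levels.

\paragraph{Cleaning step.}
Otherwise let $j$ be the highest level with at least $L$ variables, and let
$U$ be the set of these variables. Apply Lemma~\ref{lem:balance}, always to
the original instance $\I$, for every nonempty $W\subseteq U$ of size at
most $w$. If a call reports $\bw(\I)>k$, stop with this answer. Otherwise
choose one of the resulting sets $B=B(W)$ such that
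\begin{equation}\label{eq:clean}
|E\cap U|\le\tfrac34|U|\quad\text{for every $\beta:B\to\D$ and every hard
component $E$ of $\I|_\beta$.}
\end{equation}
The set $W$ of Lemma~\ref{lem:sample}(b) shows that such a choice exists.

Put $Z=B\cap C$. For $\gamma:Z\to\D$, let $\beta:B\to\D$ agree with $\gamma$
on $Z$ and with $\alpha$ on $B\cap\dom(\alpha)$, and let it take the default
value elsewhere. Consider a component $C'\subseteq C$ of
$\I|_{\alpha\cup\gamma}$. If it is easy, the successor is
$(\alpha\cup\gamma,C')$. If it is hard, let $E$ be the component of
$\I|_\beta$ that contains it. The successor is $(\alpha',C')$, where
\[
\alpha'=(\alpha\cup\beta)|_{B\cup E}.
\]
Retained variables of $\dom(\alpha)$ keep their levels, and the variables of
$B\setminus\dom(\alpha)$ get level $j+1$.

\begin{lemma}\label{lem:clean}
For a hard successor in a cleaning step, $E$ is well defined,
$(\alpha',C')$ is a piece, and $\I[\alpha',C']=\I[\alpha\cup\gamma,C']$.
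The step removes at least $L/8$ variables from level $j$ and adds at most
$g$ variables, all at level $j+1$.
\end{lemma}

\begin{proof}
A constraint that meets $C$ and is live under $\alpha$ has all its variables
in $C\cup\dom(\alpha)$. So the default values do not affect it, and $C'$ is
a component of $\I|_{\alpha\cup\beta}$ with the same instance as under
$\alpha\cup\gamma$. In particular, $C'$ lies in a component $E$ of
$\I|_\beta$.

Let $c$ be a constraint meeting $C'$. If $c$ is dead under $\beta$, it is
dead under both $\alpha'$ and $\alpha\cup\beta$. Otherwise
$\var(c)\subseteq B\cup E$, and $c|_{\alpha'}=c|_{\alpha\cup\beta}$. Hence
$C'$ is a component of $\I|_{\alpha'}$, again with the same instance.

Since $C'$ is hard, so is $E$. By \eqref{eq:clean}, the step removes
$|U\setminus(B\cup E)|\ge L/4-g\ge L/8$ variables from level $j$.
\end{proof}

The resulting digraph is acyclic. No step enlarges $C$, a pivot step shrinks
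it, and a cleaning step between hard states shrinks $\dom(\alpha)$ because
$L/8>g$. So if the construction finishes, it yields a search graph, whatever
the order. Moreover, each level of a hard state has fewer than $L+g\le2L$
variables, since a level gains variables only when it has fewer than $L$.

\subsubsection{Bounding the number of states}

For the analysis, generate the order by sorting independent uniform
\emph{priorities} from $[0,1]$. For a nonempty set $C$, let $m(C)$ be the
least power of two that is at least $|C|$. This quantity takes at most
$\lambda+1$ values. Call the priorities \emph{good} if every $M$-piece
$(\alpha,C)$ contains at least one and at most $12\tau$ variables of
priority at most $2\tau/m(C)$.

For one piece, the lower bound fails with probability at most $e^{-\tau}$.
The upper bound fails with probability at most $2^{-12\tau}$, by the
Chernoff bound. There are at most $n(qn+1)^M\le2^{3M\lambda}$ many
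$M$-pieces. Since $\tau=4M\lambda$, the priorities are good with probability
at least $1/2$.

\begin{lemma}\label{lem:memory}
If the priorities are good, every hard state that the algorithm generates
uses only the levels $0,\dots,60$, and hence is an $M$-piece.
\end{lemma}

\begin{proof}
Consider a path of hard states that starts at an initial state and has at
most $\lambda^3$ pivot steps. Let $N_j$ be the number of insertions into
level $j$ along it. By Lemma~\ref{lem:clean}, level $j$ is cleaned at most
$8N_j/L$ times. Therefore
\[
N_{j+1}\le\frac{8g}{L}\,N_j\le\lambda^{-1/20}N_j .
\]
As $N_0\le\lambda^3$, we get $N_{61}<1$. So all states on the path have at
most $61\cdot2L=M$ assigned variables.

Now consider the pivot steps on this path that are taken at states with
$m(C)=m$, for a fixed $m$. Their pivots are distinct, lie in the first of
these pieces, and have priority at most $2\tau/m$. By goodness there are at
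most $12\tau$ of them. The path therefore has at most
$12\tau(\lambda+1)<\lambda^3$ pivot steps.

A path with more than $\lambda^3$ pivot steps would have an initial segment
with exactly $\lambda^3$, which we have just excluded. So the first
paragraph applies to every path.
\end{proof}

\begin{lemma}\label{lem:count}
If the priorities are good, the algorithm generates at most $n^2$ hard
states.
\end{lemma}

\begin{proof}
Fix a variable $v$. Let $X_0$ be the set of pivots of all $M$-pieces that
contain $v$. For fixed $m$, Lemma~\ref{lem:sample}(a) covers those pieces
with $m(C)=m$ by $h(M)$ of them. Their pivots have priority at most
$2\tau/m$, and each covering piece contains at most $12\tau$ variables of
such priority. Since $\log h(M)=O(r\lambda^{2/5})$, we obtain
\[
|X_0|+1\le 12\tau(\lambda+1)h(M)+1\le2^{\sqrt\lambda}.
\]

Let $X_{j+1}$ be the union of the sets $B(W)$ over all $W\subseteq X_j$ of
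size at most $w$ for which Lemma~\ref{lem:balance} returns a set. That
algorithm is deterministic and is always run on $\I$, so $B(W)$ depends only
on $W$. Thus $|X_{j+1}|\le g\,(|X_j|+1)^w$, and by induction
\[
|X_j|+1\le2^{(2w)^j\sqrt\lambda}.
\]

If a hard state contains $v$, then so do all states on a path leading to it.
Induction along this path, together with Lemma~\ref{lem:memory}, shows that
its variables of level $j$ lie in $X_j$. The state is determined by $v$ and
by at most $M$ triples consisting of a level, a variable and a value. So the
number of hard states containing $v$ is at most
\[
\Bigl(1+q\sum_{j=0}^{60}|X_j|\Bigr)^{M}
=2^{O((2w)^{60}\lambda^{3/5})}\le n .
\]
Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Run the construction, and restart it with a new order whenever more than
$n^2$ hard states have been generated. Expanding a state takes at most
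$(2L+1)^w\le n$ calls to Lemma~\ref{lem:balance}, each with $|W|\le w(k)$,
and creates at most $q^gn$ successors. So one attempt takes time
$f(k)\,|\I|^{O(1)}$. By Lemma~\ref{lem:count}, it needs a restart with
probability at most $1/2$. Any report that $\bw(\I)>k$ is correct, and any
completed digraph is a search graph, independently of the random choices.
\end{proof}

\section{Concluding Remarks}

Backdoor size, depth and treewidth turn out to share one reason for
fixed-parameter tractability: a few instantiations always suffice to halve
the part of the instance that is still hard. No single decomposition and no
bound on the number of rounds is needed. The search graph does not depend on
the task being solved, since its construction only asks which constraints
are dead and which languages they belong to. It therefore also applies to
weighted counting and to valued constraints over finite tractable languages
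closed under assignments. There a constraint is dead when it is identically
the neutral weight, and \eqref{eq:rec} is evaluated in the appropriate
semiring, with a factor for each fully assigned constraint.

Three questions remain. We do not know how to replace the random order by a
deterministic one, or whether a single-exponential dependence on $k$ is
possible. Next, both Claim~\ref{cl:light} and Lemma~\ref{lem:private} use
the bound on the arity, which follows from bounded backdoor width. A version
for clauses of unbounded length, with separators that may also contain
clauses, would need a substitute for it. Finally, our algorithm solves the
instance or certifies large width, but it does not certify small width. It
is open whether backdoor width itself can be approximated in
fixed-parameter time.

\begin{thebibliography}{99}\small

\bibitem{Agrawal} A.~Agrawal, L.~Kanesh, D.~Lokshtanov, F.~Panolan,
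M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Deleting, eliminating and
decomposing to hereditary classes are all FPT-equivalent. In \emph{SODA},
2022.

\bibitem{BDP} F.~Bacchus, S.~Dalmao, and T.~Pitassi. Solving \#SAT and
Bayesian inference with backtracking search. \emph{J. Artif. Intell. Res.},
34, 2009.

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete
problems on planar graphs. \emph{J. ACM}, 41, 1994.

\bibitem{BMSS} O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam. Strong
backdoor to forests is FPT: Tight linear-time FPT for essentially general
SAT. arXiv:2611.12321, 2026.

\bibitem{BFGK} C.~Boutilier, N.~Friedman, M.~Goldszmidt, and D.~Koller.
Context-specific independence in Bayesian networks. In \emph{UAI}, 1996.

\bibitem{Bulatov13} A.~A. Bulatov. The complexity of the counting constraint
satisfaction problem. \emph{J. ACM}, 60, 2013.

\bibitem{Bulatov17} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs.
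In \emph{FOCS}, 2017.

\bibitem{CEH} Y.~Crama, O.~Ekin, and P.~L. Hammer. Variable and term removal
from Boolean formulae. \emph{Discrete Appl. Math.}, 75, 1997.

\bibitem{Darwiche} A.~Darwiche. Recursive conditioning. \emph{Artif.
Intell.}, 126, 2001.

\bibitem{DGGSW} J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and
S.~Wietheger. Solving SAT via treewidth backdoors in linear time: Beyond
sparsity. arXiv:2610.18540, 2026.

\bibitem{DOScsp} J.~Dreier, S.~Ordyniak, and S.~Szeider. CSP beyond
tractable constraint languages. In \emph{CP}, 2022.

\bibitem{DOSsat} J.~Dreier, S.~Ordyniak, and S.~Szeider. SAT backdoors:
Depth beats size. In \emph{ESA}, 2022.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of
sets. \emph{J. London Math. Soc.}, 35, 1960.

\bibitem{FM} U.~Feige and M.~Mahdian. Finding small balanced separators. In
\emph{STOC}, 2006.

\bibitem{FLMRS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, M.~S. Ramanujan, and
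S.~Saurabh. Solving $d$-SAT via backdoors to small treewidth. In
\emph{SODA}, 2015.

\bibitem{GRS15} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Discovering
archipelagos of tractability for constraint satisfaction and counting. In
\emph{SODA}, 2016. arXiv:1507.02479.

\bibitem{GRS17} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Combining
treewidth and backdoors for CSP. In \emph{STACS}, 2017.

\bibitem{GMOSZ} S.~Gaspers, N.~Misra, S.~Ordyniak, S.~Szeider, and
S.~\v{Z}ivn\'y. Backdoors into heterogeneous classes of SAT and CSP.
\emph{J. Comput. Syst. Sci.}, 85, 2017.

\bibitem{GS12} S.~Gaspers and S.~Szeider. Backdoors to satisfaction. In
\emph{The Multivariate Algorithmic Revolution and Beyond}, Springer, 2012.

\bibitem{GS13} S.~Gaspers and S.~Szeider. Strong backdoors to bounded
treewidth SAT. In \emph{FOCS}, 2013.

\bibitem{Kleinberg} J.~Kleinberg. Detecting a network failure. In
\emph{FOCS}, 2000.

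\bibitem{LR} D.~Lokshtanov and M.~S. Ramanujan. Parameterized tractability
of multiway cut with parity constraints. In \emph{ICALP}, 2012.

\bibitem{MSV} N.~M\"ahlmann, S.~Siebertz, and A.~Vigny. Recursive backdoors
for SAT. In \emph{MFCS}, 2021.

\bibitem{PW} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is
W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory},
10, 2018.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The
disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform
convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16, 1971.

\bibitem{WGS} R.~Williams, C.~Gomes, and B.~Selman. Backdoors to typical
case complexity. In \emph{IJCAI}, 2003.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67, 2020.

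\end{thebibliography}
\end{document}
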